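\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DP}{\mathit{DP}}
\newcommand{\SDP}{\mathit{SDP}}
\newcommand{\ev}{\mathit{eval}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\dd}{\mathit{derivDepth}}
\newcommand{\mdd}{\mathit{maxDerivDepth}}
\newcommand{\from}{\mathrel{:\!-}}
\newcommand{\nE}{\widetilde{E}}

\title{Symbolic Decision Procedures via a Single Model Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lahiri, Ball and Cook on symbolic
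decision procedures. The theorem says that one symbolic run of a saturation
procedure describes all the unsatisfiable subsets of a set of predicates. The
run takes polynomial time for Equality and Uninterpreted Functions (EUF), and
pseudo-polynomial time for Difference logic (DIF) and for the union of the two.

Correctness follows by evaluating one recurrence. We then treat EUF, DIF and
their union by one argument: a forest bounds the number of iterations, and an
explicit formula supplies a model whenever no contradiction is found. This
argument does not use the congruence closure algorithm, the negative cycle
criterion or the Nelson-Oppen theorem. We also prove the combination theorem
for general theories, which the original paper states without proof.
\end{abstract}

\section{Introduction}

Predicate abstraction~\cite{GS97} describes the states of a system by the truth
values of finitely many predicates. Building such a description requires knowing
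which combinations of the predicates imply a given goal. There are exponentially
many combinations, so it is costly to put each one to a theorem prover.

Lahiri, Ball and Cook~\cite{LBC07} answer all these questions at once. Their
\emph{symbolic decision procedure} $\SDP_T(G,E)$ for a theory $T$ returns a
circuit of AND and OR gates with one input for each predicate in $G$. Their main
result has three parts.
\begin{enumerate}
\item For every bounded saturation theory, the circuit accepts $G'\subseteq G$
  exactly when the ordinary decision procedure refutes $G'$ together with the
  negations of the goals in $E$.
\item For EUF with $m$ terms, $3m$ iterations suffice and the running time is
  polynomial. For DIF with $m$ variables, $\lg m$ iterations suffice and the
  running time is pseudo-polynomial.
\item The equivalence in (1) survives the Nelson-Oppen combination of two
  theories, and EUF${}+{}$DIF has a pseudo-polynomial $\SDP$.
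\end{enumerate}

We prove all three parts. For (1), we write the procedure as a recurrence and
evaluate it, which needs no auxiliary lemma and no case analysis. The main
simplification concerns the concrete theories. We regard an equality as two
inequalities, so that all three theories become statements about paths in a
weighted graph. If $d$ is the distance in this graph and the weights $\mu_r>0$
are generic, then
\[
  v(s)=-\lg\sum_r \mu_r\,2^{-d(s,r)}
\]
solves the inequalities and gives two terms the same value only when it has to.
The disequalities and the function symbols then need no further work. The same
argument gives both iteration bounds in (2), and a bound for the union.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:setup}
fixes notation. Section~\ref{sec:sdp} proves (1), (2) and the claim about
EUF${}+{}$DIF, using no outside results. Section~\ref{sec:combine} proves the
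rest of (3) from the classical Nelson-Oppen theorem.
Section~\ref{sec:concl} concludes.

\subsection{Related Work}\label{sec:related}

The relevant work falls into three groups: the original proof, circuits that
record derivations, and decision procedures for the individual theories.

The proof in~\cite{LBC07} obtains (1) from a two-part invariant that compares
the symbolic and the concrete run case by case. For EUF it simulates congruence
closure~\cite{NO80}. For DIF it appeals to the negative cycle
criterion~\cite{CLRS}, and for the union to the Nelson-Oppen
method~\cite{NO79}. We keep two of its counting ideas: derived paths double in
length at each iteration, and a merge of two classes costs three iterations.

Circuits that record derivations are now standard in database theory, under the
name of provenance~\cite{GKT07,DMRT14,FKR25}. Our proof of (1) is the Boolean
case of the principle that provenance commutes with
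homomorphisms~\cite{GKT07}, and we claim no novelty for it. That principle does
not say which finite set of rules is complete for a given theory, or how many
iterations these rules need. This is the content of (2).

Reading function tables off the values of terms is the usual last step for
EUF~\cite{Sho78,NO80}. Solving difference constraints by distances is
classical~\cite{CLRS}, as is smoothing a minimum into a sum of exponentials.
Splitting a path at a newly added edge is familiar from incremental
solvers~\cite{CM06}. The work closest to our Lemma~\ref{lem:model} is that of
Lahiri and Musuvathi~\cite{LM06}, who extend cycle detection algorithms to
produce implied equalities, and models suitable for Nelson-Oppen combination.
So the existence of such models is known. Our contribution is to write one down
in closed form and to derive the results for all three theories from it.

\section{Setup}\label{sec:setup}

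We follow the notation of~\cite{LBC07}. A \emph{predicate} is an atomic formula
or a negated one, and a set of predicates stands for their conjunction.
Throughout, $G$ and $E$ are finite sets of predicates, $e$ is the disjunction of
the members of $E$, and $\nE$ is the set of their negations. Logarithms are to
base~2.

A \emph{shared expression} is a circuit built with $\wedge$ and $\vee$ from
$\true$, $\false$ and variables $b_g$ for $g\in G$. For $G'\subseteq G$, we
write $\ev(x,G')$ for the value of the expression $x$ when $b_g$ is true exactly
for $g\in G'$.

\subsection{Predicate Abstraction}

A \emph{minterm} over a set of predicates $P$ chooses one of $p$ and $\neg p$
for every $p\in P$. The abstraction $\mathcal F_P(e)$ is the disjunction of the
minterms that imply $e$. A minterm $P'$ implies $e$ exactly when $P'\cup\nE$ is
unsatisfiable. The task is therefore to describe the subsets of
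$P\cup\widetilde P$ that are inconsistent with $\nE$.

\section{Symbolic Decision Procedures (SDP)}\label{sec:sdp}

We recall the concrete procedure and its symbolic version, prove that they
agree, and then turn to EUF and DIF.

\subsection{Saturation based decision procedures}

A theory $T$ comes with inference rules. We write $g\from g_1,\dots,g_k$ for a
rule instance with conclusion $g$, and $\bot\from g_1,\dots,g_k$ for an instance
that yields a contradiction. One iteration of saturation maps a set of
predicates $X$ to
\[
 \Gamma(X)=X\cup\{g \mid g\from g_1,\dots,g_k
   \text{ for some } g_1,\dots,g_k\in X\}.
\]
We call $X$ \emph{contradictory} if $\bot\from g_1,\dots,g_k$ for some
$g_1,\dots,g_k\in X$.

\begin{defi}\label{def:sat}
$T$ is a \emph{(bounded) saturation theory} if every finite set of predicates
$S$ has a bound $\dd_T(S)$ such that, for all $i\ge\dd_T(S)$, the set
$\Gamma^i(S)$ is contradictory if and only if $S$ is unsatisfiable.
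\end{defi}

The procedure $\DP_T(S)$ performs $\dd_T(S)$ iterations and returns
\textsc{unsatisfiable} if the result is contradictory. We write $\mdd_T(S)$ for
the largest value of $\dd_T$ on a subset of $S$.

\subsection{Symbolic Decision Procedure}

Let $D=\mdd_T(G\cup\nE)$; any larger number will also do. The procedure
$\SDP_T(G,E)$ builds the following expressions and returns $t[e]$:
\begin{align}
 t[g,0]&=\true \text{ if } g\in\nE,\qquad b_g \text{ if } g\in G\setminus\nE,
   \qquad \false\text{ otherwise},\label{eq:init}\\
 t[g,i]&=t[g,i-1]\ \vee \bigvee_{g\from g_1,\dots,g_k}\ \bigwedge_{j=1}^k
   t[g_j,i-1]\qquad(1\le i\le D),\label{eq:step}\\
 t[e]&=\bigvee_{\bot\from g_1,\dots,g_k}\ \bigwedge_{j=1}^k t[g_j,D].
   \label{eq:out}
\end{align}
The program in~\cite[Figure~4]{LBC07} is this recurrence with the constant
$\false$ suppressed. Its set $W$ lists the predicates that have an expression so
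far, and it omits exactly the disjuncts that mention a predicate without one.
Reading a missing expression as $\false$ gives
\eqref{eq:init}--\eqref{eq:out}.

\begin{thm}\label{thm:main}
Let $T$ be a saturation theory and $t[e]=\SDP_T(G,E)$. For every
$G'\subseteq G$, we have $\ev(t[e],G')=\true$ if and only if
$\DP_T(G'\cup\nE)$ returns \textsc{unsatisfiable}.
\end{thm}

\begin{proof}
Let $X_i=\{g\mid \ev(t[g,i],G')=\true\}$. Evaluated at $G'$, equation
\eqref{eq:init} says that $X_0=G'\cup\nE$, equation \eqref{eq:step} says that
$X_i=\Gamma(X_{i-1})$, and equation \eqref{eq:out} says that $t[e]$ is true
exactly when $X_D$ is contradictory. Since $X_D=\Gamma^D(G'\cup\nE)$ and
$D\ge\dd_T(G'\cup\nE)$, this is the verdict of $\DP_T(G'\cup\nE)$.
\end{proof}

\begin{cor}
$\SDP_T(P\cup\widetilde P,E)$ agrees with $\mathcal F_P(e)$ on every minterm
over $P$.
\end{cor}

\subsection{$\SDP$ for Equality, Uninterpreted Functions and Difference Logic}

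Terms are built from variables and uninterpreted function symbols, and take real
values. The predicates are $s=t$, $s\ne t$ and the \emph{inequalities}
$s\bowtie t+c$, where $\bowtie$ is $<$ or $\le$ and $c$ is a real constant. EUF
is the fragment without inequalities. DIF is the fragment with only inequalities
between variables. The whole language is EUF${}+{}$DIF.\footnote{An arithmetic
subterm, as in $f(x+1)$ or $z\neq x+1$, is first named by a fresh variable $y$.
The inequalities $y\le x+1$ and $x\le y-1$ are placed in $\nE$, so that they
accompany every subset of $G$. Numerals are offsets from a variable that stands
for $0$; any model can be translated to give it that value.}

We view $s\bowtie t+c$ as an edge from $s$ to $t$ of weight $c$. The \emph{sum}
of a path from $s$ to $t$ is the inequality $s\bowtie t+c$, where $c$ is the
total weight and $\bowtie$ is $<$ exactly when some edge is strict. A path is
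\emph{simple} if it repeats no vertex. The empty path at $s$ has sum $s\le s$. A
\emph{simple cycle} is an edge from $s$ to $t$ followed by a simple path from
$t$ to $s$. It is \emph{illegal} if its sum $s\bowtie s+c$ is false.

\begin{figure}[t]
\centering
\fbox{\begin{tabular}{lll}
 & Premises & Conclusion\\ \hline
(Sum) & $s\bowtie u+c,\quad u\bowtie' t+c'$ & their sum\\
(Eq) & $s=t$ & $s\le t$, and also $t\le s$\\
(Cong) & $s_j\le t_j,\quad t_j\le s_j\quad(1\le j\le k)$
   & $f(s_1,\dots,s_k)\le f(t_1,\dots,t_k)$\\
(Cycle) & $s\bowtie t+c,\quad t\bowtie' s+c'$, with a false sum & $\bot$\\
(Neq) & $s\ne t,\quad s\le t,\quad t\le s$ & $\bot$
\end{tabular}}
\caption{Inference rules. The trivial facts $s\le s$ count as always present;
formally, they are deleted from the premises of each instance.}
\label{fig:rules}
\end{figure}

The rules are in Figure~\ref{fig:rules}, and they are plainly sound. Fix a
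finite set of predicates $S_0$, which in the application is $G\cup\nE$. Let $U$
be the set of its terms and subterms, and let $m=|U|\ge1$. Let
\[
 C=\min\Bigl\{(m-1)\max|c|,\ \sum|c|\Bigr\},
\]
where $c$ runs over the constants of the inequalities in $S_0$, and let $C=0$ if
there are none. We allow a rule to derive $s\bowtie t+c$ only when $s,t\in U$
and $|c|\le C$.

\begin{prop}\label{prop:depth}
Every unsatisfiable $S\subseteq S_0$ becomes contradictory within
$\lceil\lg m\rceil+3(m-1)$ iterations. For EUF, $3(m-1)$ iterations suffice, and
for DIF, $\lceil\lg m\rceil$ suffice.
\end{prop}

The proof rests on the following model construction.

\begin{lem}\label{lem:model}
Let $K$ be a finite set of inequalities over $U$ with no illegal simple cycle.
Then $K$ has a solution $v\colon U\to\mathbb R$ in which $v(s)=v(t)$ only if
$s\le t$ is the sum of a simple path of $K$.
\end{lem}

\begin{proof}
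Let $d(s,r)$ be the least weight of a simple path from $s$ to $r$, or $\infty$
if there is none. Thus $d(s,s)=0$. For positive numbers $\mu_r$, put
\[
  w(s)=\sum_{r\in U}\mu_r\,2^{-d(s,r)}>0,\qquad v(s)=-\lg w(s).
\]
Choose the vector $\mu$ outside finitely many hyperplanes, so that $w(s)=w(t)$
only if $d(s,r)=d(t,r)$ for all $r$.

Take an edge $s\bowtie t+c$. As no cycle has negative weight,
$d(s,r)\le c+d(t,r)$ for every $r$. Comparing the sums term by term gives
$w(s)\ge 2^{-c}w(t)$, that is, $v(s)\le v(t)+c$. If the edge is strict, then
$0<c+d(t,s)$, since otherwise it lies on an illegal simple cycle. The comparison
is then strict at $r=s$. So $v$ solves $K$.

If $v(s)=v(t)$, then $d(s,t)=d(t,t)=0$, so some simple path from $s$ to $t$ has
weight $0$. Its sum is true under $v$, and is therefore $s\le t$ rather than
$s<t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
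Let $X_i$ be $\Gamma^i(S)$ together with the trivial facts. Say that a graph is
\emph{known at time $i$} if $X_i$ contains its edges and the sums of all its
simple paths. Our graphs consist of inequalities of $S$ and edges of weight $0$,
so these sums respect the bound $C$.

Start with the graph $K$ of the inequalities in $S$. By halving, a simple path
with at most $2^i$ edges has its sum in $X_i$. So $K$ is known at time
$\lceil\lg m\rceil$, and at time $0$ if it has no edges.

Call a pair $a,b\in U$ \emph{due} if $a\le b$ and $b\le a$ follow by (Eq) from
$S$, or by (Cong) from sums of simple paths of $K$. As long as some due pair is
not connected by the pairs chosen earlier, choose it and add the edges $a\le b$
and $b\le a$ to $K$. The chosen pairs form a forest on $U$, so there are at most
$m-1$ of them, and for DIF there are none. Each choice costs at most three
iterations. Indeed, if $K$ was known at time $i$, the new edges are in
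$X_{i+1}$. A new simple path consists of an old simple path, one new edge and
another old simple path, so its sum is in $X_{i+3}$. The final $K$ is therefore
known at a time $n$ within the stated bound.

Suppose that $X_n$ is not contradictory. By (Cycle), $K$ has no illegal simple
cycle, so Lemma~\ref{lem:model} gives a solution $v$. It satisfies the
inequalities of $S$. The two terms of a due pair are connected by chosen pairs
and so have the same value; in particular, $v$ satisfies the equalities of $S$.
Whenever $v(s)=v(t)$, both $s\le t$ and $t\le s$ are sums of simple paths. By
(Neq), it follows that $v$ satisfies the disequalities of $S$. It also follows
that two terms $f(s_1,\dots,s_k)$ and $f(t_1,\dots,t_k)$ of $U$ with
$v(s_j)=v(t_j)$ for all $j$ are due, and so have the same value. Hence
\[
 f\bigl(v(s_1),\dots,v(s_k)\bigr):=v\bigl(f(s_1,\dots,s_k)\bigr)
\]
is well defined for the terms of $U$. Setting $f$ to $0$ elsewhere gives a model
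of $S$.
\end{proof}

\begin{exa}
Let $S=\{x\le y,\ y\le z,\ x\ne z\}$. The textbook solution of the inequalities,
$\min_r d(s,r)$, gives every variable the value $0$ and violates $x\ne z$. The
lemma gives $w(z)=\mu_z$, $w(y)=\mu_y+\mu_z$ and $w(x)=\mu_x+\mu_y+\mu_z$, so
that $v(x)<v(y)<v(z)$.
\end{exa}

The bounds also hold for the rules as they are written in~\cite{LBC07}. On DIF
inputs, (Sum) and (Cycle) are the rules (a)--(d) of that paper. On EUF inputs,
every derived inequality has the form $s\le t$, and (Cycle) never applies.
Renaming $s\le t$ as $s=t$ turns (Sum), (Cong) and (Neq) into its transitivity,
congruence and contradiction rules, and (Eq) into a repetition or a use of
symmetry. These rules are sound over any domain.\footnote{Reflexivity is left
implicit in~\cite{LBC07}. It is needed, for instance, to get $f(a,b)=f(a,c)$
from $b=c$. For DIF it is not needed, since an illegal loop can serve as both
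premises of (Cycle).}

\begin{rem}
Both bounds can be sharpened. For DIF with $m\ge2$, an unsatisfiable set has an
illegal simple cycle by Lemma~\ref{lem:model}. Unless it is a loop, cut it into
two paths of at most $\lceil m/2\rceil$ edges. This shows that
$\lceil\lg m\rceil-1\le\lg m$ iterations suffice.

For EUF, the graph $K$ is just the forest. If an endpoint of a chosen pair was
isolated, the old path on its side is empty and one iteration is saved. A forest
with $k\ge1$ edges touches at least $k+1$ vertices, so the total is at most
$3k-(k+1)<2m$. This confirms the bound $2m$ suggested
in~\cite[Section~3.3]{LBC07}.
\end{rem}

\subsubsection{Complexity of $\SDP_T$}

Take $S_0=G\cup\nE$. By soundness and Proposition~\ref{prop:depth},
Theorem~\ref{thm:main} applies with $D=O(m)$. For the count we take the
constants to be integers, as the count in~\cite{LBC07} does. At most
$N=|S_0|+2m^2(2C+1)$ predicates can then occur. There are at most $m^2$
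instances of (Cong), each of size linear in the input, and $O(N^2)$ instances of
the other rules. An iteration writes one conjunction per instance and one
disjunction per predicate. The running time and the size of $t[e]$ are thus
polynomial in $C$ and the size of the input. This is pseudo-polynomial for DIF
and for EUF${}+{}$DIF. For EUF we have $C=0$, and it is polynomial.

\section{Combining $\SDP$ for saturation theories}\label{sec:combine}

It remains to combine arbitrary saturation theories $T_1$ and $T_2$. We make the
assumptions of~\cite[Section~4]{LBC07}. The theories are convex and stably
infinite, and have disjoint signatures. Their procedures also report implied
equalities: if $S$ is satisfiable and $i\ge\dd_T(S)$, then the equalities
between distinct shared variables in $\Gamma^i(S)$ are those that $S$ implies.

\subsection{Nelson-Oppen method for Combining Decision Procedures}

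\emph{Purification} replaces each predicate by one that belongs to a single
theory, and adds \emph{binding} predicates that define fresh variables as names
of subterms. Bindings only define fresh variables, so unused ones do not affect
satisfiability. The procedure $\DP_{T_1\cup T_2}$ purifies its input and lets
the two theories exchange implied equalities until one finds a contradiction or
nothing changes. It is a decision procedure because of the following result.

\begin{thm}[\cite{NO79}; see also~\cite{TH96}]\label{thm:no}
Let $T_1$ and $T_2$ be convex, stably infinite and signature-disjoint. Let $S_i$
be a finite set of $T_i$-predicates, let $V$ be a finite set containing the
variables shared by $S_1$ and $S_2$, and let $\Delta$ be a set of equalities
over $V$. Suppose that each $S_i\cup\Delta$ is satisfiable in $T_i$ and implies
no equality between distinct variables of $V$ outside $\Delta$. Then
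$S_1\cup S_2$ is satisfiable in $T_1\cup T_2$.
\end{thm}

\subsection{Combining $\SDP$ using Nelson-Oppen method}

The procedure $\SDP_{T_1\cup T_2}(G,E)$ of~\cite{LBC07} purifies $G\cup\nE$
once. Let $V$ be the set of shared variables. The purified form of $g$ is
labelled with the expression $t[g,0]$ of \eqref{eq:init}, and each binding is
labelled with $\true$. The procedure keeps an expression $\psi_e$, and an
expression $\psi_\delta$ for each equality $\delta$ between distinct variables
of $V$. All of them start as $\false$.

A \emph{call} to $T_i$ runs \eqref{eq:step} and \eqref{eq:out} on the purified
$T_i$-predicates and bindings and the shared equalities derived so far, for the
$\mdd_{T_i}$ of this set. The initial expressions are the labels and the
$\psi_\delta$, joined by $\vee$ if a predicate has both. The call then adds
$t[\delta,D]$ to $\psi_\delta$, and its output to $\psi_e$, as new disjuncts. A
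\emph{sweep} is a call to $T_1$ followed by a call to $T_2$. After
$\max(1,|V|)$ sweeps, the procedure returns $\psi_e$.

\begin{thm}\label{thm:combine}
For every $G'\subseteq G$, we have $\ev(\SDP_{T_1\cup T_2}(G,E),G')=\true$ if
and only if $\DP_{T_1\cup T_2}(G'\cup\nE)$ returns \textsc{unsatisfiable}.
\end{thm}

\begin{proof}
Evaluate all expressions at $G'$. Let $S_i$ be the set of $T_i$-predicates whose
label is true, so that $S_1\cup S_2$ is equisatisfiable with $G'\cup\nE$. Let
$\Delta$ be the current set of those $\delta$ for which $\psi_\delta$ is true.
As in the proof of Theorem~\ref{thm:main}, a call to $T_i$ evaluates to the
saturation of $X_0=S_i\cup\Delta$. So it makes $\psi_e$ true if $S_i\cup\Delta$
is unsatisfiable. Otherwise it leaves $\psi_e$ unchanged and enlarges $\Delta$
to the set of all shared equalities that $S_i\cup\Delta$ implies.

Until $\psi_e$ becomes true, $\Delta$ is implied by $S_1\cup S_2$. Hence, if
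$\psi_e$ does become true, $S_1\cup S_2$ is unsatisfiable. If it never does,
$\Delta$ always describes a partition of $V$, and each change makes the
partition coarser. Some sweep therefore leaves $\Delta$ unchanged, and
Theorem~\ref{thm:no} shows that $S_1\cup S_2$ is satisfiable. Thus the output is
true exactly when $G'\cup\nE$ is unsatisfiable, which is what
$\DP_{T_1\cup T_2}$ decides.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The correctness of a symbolic decision procedure comes down to evaluating its
recurrence. Its efficiency for EUF, DIF and their union follows from one count
of the edges in a forest and one explicit model. The argument leaves two
questions open.
\begin{itemize}
\item The bound for DIF depends on the magnitude of the constants. Is there a
  circuit of AND and OR gates, correct on all subsets of $G$, whose size is
  polynomial in their binary length?
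\item Lemma~\ref{lem:model} uses real values to keep terms apart. Over the
  integers, difference logic is not convex and the lemma fails. For which
  non-convex fragments can small circuits still be built?
\end{itemize}

\begin{thebibliography}{DMRT14}\small

\bibitem[CLRS09]{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein.
\emph{Introduction to Algorithms}, third edition, Section 24.4. MIT Press, 2009.

\bibitem[CM06]{CM06} S.~Cotton and O.~Maler. Fast and flexible difference
constraint propagation for DPLL(T). In \emph{SAT}, LNCS 4121, pages 170--183,
2006.

\bibitem[DMRT14]{DMRT14} D.~Deutch, T.~Milo, S.~Roy and V.~Tannen. Circuits for
Datalog provenance. In \emph{ICDT}, 2014.

\bibitem[FKR25]{FKR25} A.~Z. Fan, P.~Koutris and S.~Roy. Circuits and formulas
for Datalog over semirings. \emph{Proc. ACM Manag. Data}, 3(2), article 93,
2025. arXiv:2504.08914.

\bibitem[GKT07]{GKT07} T.~J. Green, G.~Karvounarakis and V.~Tannen. Provenance
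semirings. In \emph{PODS}, 2007.

\bibitem[GS97]{GS97} S.~Graf and H.~Sa\"{\i}di. Construction of abstract state
graphs with PVS. In \emph{CAV}, LNCS 1254, 1997.

\bibitem[LBC07]{LBC07} S.~K. Lahiri, T.~Ball and B.~Cook. Predicate abstraction
via symbolic decision procedures. \emph{Logical Methods in Computer Science},
3(2:1):1--20, 2007. arXiv:cs/0612003.

\bibitem[LM06]{LM06} S.~K. Lahiri and M.~Musuvathi. An efficient Nelson-Oppen
decision procedure for difference constraints over rationals. \emph{Electronic
Notes in Theoretical Computer Science}, 144:27--41, 2006.

\bibitem[NO79]{NO79} G.~Nelson and D.~C. Oppen. Simplification by cooperating
decision procedures. \emph{ACM Trans. Program. Lang. Syst.}, 1(2):245--257,
1979.

\bibitem[NO80]{NO80} G.~Nelson and D.~C. Oppen. Fast decision procedures based
on congruence closure. \emph{J. ACM}, 27(2):356--364, 1980.

\bibitem[Sho78]{Sho78} R.~E. Shostak. An algorithm for reasoning about equality.
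\emph{Commun. ACM}, 21(7):583--585, 1978.

\bibitem[TH96]{TH96} C.~Tinelli and M.~Harandi. A new correctness proof of the
Nelson-Oppen combination procedure. In \emph{Frontiers of Combining Systems},
1996.

\end{thebibliography}
\end{document}
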